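\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Isometries between unitary sets: a short proof]{A short proof of the extension theorem for isometries between unitary sets of unital JB$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cueto-Avellaneda, Enami, Hirota, Miura and Peralta determined all surjective isometries between the principal components of the unitary sets of two unital JB$^*$-algebras, and deduced that they extend to surjective real linear isometries. We give a short proof of their theorem. An isometry fixing the unit preserves square roots near the unit, and this is enough to make it agree there with a real linear Jordan $^*$-isomorphism. The local extensions so obtained coincide, because a bounded real linear map is determined by its values on any non-empty open set of unitaries. The same argument shows that every surjective isometry between non-empty connected open sets of unitaries extends uniquely to a surjective real linear isometry.
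\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Why should a map which only preserves distances between unitaries be the restriction of a linear map? For unital C$^*$-algebras $A$ and $B$, O. Hatori and L. Moln\'ar showed that a surjective isometry between the unitary groups agrees on $e^{iA_{sa}}$ with a real linear isometry \cite[Theorem 1]{HatMol2014}. Their argument builds on the Mazur--Ulam theorem for groups in \cite{HHMM} and on their study of $B(H)$ in \cite{HatMol2012}. Hatori then carried the conclusion from the exponentials to the whole connected component of the unit \cite[Theorem 3.1]{Hatori14}.\smallskip

The unitaries of a unital JB$^*$-algebra $M$ form a set $\U(M)$ with no natural group structure. The component of the unit is called the \emph{principal component} and is denoted by $\U^0(M)$. M. Cueto-Avellaneda and A.M. Peralta obtained the Jordan form of the Hatori--Moln\'ar theorem in \cite{CuPe}. Together with Y. Enami, D. Hirota and T. Miura, they later proved that every surjective isometry $\Delta:\U^0(M)\to\U^0(N)$ has the form
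$$\Delta(u)=p\circ U_{e^{ik_n}}\cdots U_{e^{ik_1}}\Phi(u)+(\one-p)\circ\big(U_{e^{-ik_n}}\cdots U_{e^{-ik_1}}\Phi(u)\big)^*,$$
where $k_1,\dots,k_n\in N$ are self-adjoint, $p\in N$ is a central projection, and $\Phi:M\to N$ is a Jordan $^*$-isomorphism. In particular, $\Delta$ extends to a surjective real linear isometry (see \cite[Theorem 3.7]{CEHMP}; we use the numbering of the arXiv version).\smallskip

The proof in \cite{CEHMP} is global, and rests on four preparatory stages:
\begin{enumerate}[$(a)$]
\item a description of $\U^0(M)$, obtained from Loos' theorem on invertible elements and the continuity of range tripotents;
\item the preservation of $U_v(u^*)$ for nearby $u$ and $v$, obtained from \cite{HHMM} and from lemmas of \cite{CuPe} which use the Shirshov--Cohn theorem;
\item the preservation of entire one-parameter groups, obtained from a lemma on dyadic chains and a Jordan version of Stone's theorem;
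\item an induction, through changing isotopes, which computes $\Delta$ on products $U_{e^{ih_n}}\cdots U_{e^{ih_1}}(\one)$ of arbitrary length.
\end{enumerate}

In this note we prove the same theorem by working only near one point. Stages $(c)$ and $(d)$ disappear. Of $(b)$ we need only the preservation of square roots near $\one$, which we derive from the identity $|z-\bar z|=|z-1|\,|z+1|$ on the unit circle. Stage $(a)$ takes a few lines. Beyond textbook facts about unitaries, we quote two classical results, both of which are also used in \cite{CEHMP}: the Mazur--Ulam theorem and the description of the linear isometries between JB-algebras. No result of \cite{CEHMP,CuPe,Hatori14,HHMM,HatMol2012,HatMol2014} enters the proof.\smallskip

Section \ref{sec:component} describes $\U^0(M)$ and observes that a bounded real linear map is determined by its values on any non-empty open set of unitaries. This observation replaces the global part of the earlier proof. In Section \ref{sec:isometries} we linearize an isometry near the unit (Proposition \ref{p:local}) and deduce the theorem stated above (Theorem \ref{t:main}). Since the argument is local, it also extends isometries between arbitrary connected open sets of unitaries (Theorem \ref{t:open}). This is an analogue of P. Mankiewicz's theorem for normed spaces \cite{Mank}, and it appears to be new.\smallskip

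Several of the ideas we use are known. The iteration in Lemma \ref{l:centre} is B. Nica's form \cite{Nica} of the reflection argument of A. Vogt and J. V\"ais\"al\"a (see \cite{Vai}). Reflections which expand distances by a factor $K>1$ were applied to unitaries in \cite{HHMM,HatMol2012,CuPe}. Differentiating distances between exponentials, in order to apply the Mazur--Ulam theorem and a Kadison-type theorem, is the method of \cite{HatMol2014,CuPe}. The plan of extending locally and then gluing is Mankiewicz's. Two recent papers treat other spaces by related methods. Hatori \cite{Hatori26} proves local-to-global theorems for bounded symmetric domains and for cones of JB-algebras, using Nica's iteration on sets of metric midpoints and continuation along paths. Y. Ren, W. Qian and W. Wu \cite[Theorem 2.10]{RQW} linearize isometries of the set of projections of a C$^*$-algebra in logarithmic coordinates by means of a halving identity like \eqref{eq:half} below; they globalize by showing that the canonical connection is preserved.

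\subsection{Definitions and background}\ \smallskip

For an element $a$ of a Jordan algebra we write $U_a(x)=2a\circ(a\circ x)-a^2\circ x$. A \emph{JB$^*$-algebra} is a complex Jordan--Banach algebra $M$ with an algebra involution such that $\|U_a(a^*)\|=\|a\|^3$ for all $a$. Its involution is isometric, its self-adjoint part $M_{sa}$ is a JB-algebra, and its \emph{triple product} is
$$\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.$$
An element is \emph{central} if multiplication by it commutes with all multiplication operators. Throughout, $M$ and $N$ are unital JB$^*$-algebras, and both units are written $\one$. An element $u$ is \emph{unitary} if it is invertible with inverse $u^*$. Open sets and neighbourhoods in $\U(M)$ refer to the relative norm topology.\smallskip

We shall use the following standard facts.

\begin{enumerate}[(F1)]
\item If $a\in M$ is self-adjoint or unitary, the closed subalgebra generated by $\one$, $a$ and $a^*$ is a commutative C$^*$-algebra (see \cite[3.2.4]{HOS} and \cite[Proposition 3.4.2 and Theorem 4.1.3]{CR}). Hence, by functional calculus, $h\mapsto e^{ih}$ is a bijection from $\{h\in M_{sa}:\|h\|<\pi\}$ onto $\{u\in\U(M):\|u-\one\|<2\}$, and
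$$\|e^{ih}-\one\|=2\sin(\|h\|/2)\qquad(\|h\|<\pi).$$
Also $U_{e^{ith}}(e^{ish})=e^{i(2t+s)h}$ for $h\in M_{sa}$ and $s,t\in\mathbb R$.\smallskip

\item For $u\in\U(M)$, the operator $U_u$ is a surjective linear isometry with inverse $U_{u^*}$. It preserves the triple product and maps $\U(M)$ onto itself (see \cite[Theorem 4.2.28]{CR} and \cite{BKU}).\smallskip

\item For $u\in\U(M)$, the Banach space $M$ with product $\{x,u,y\}$ and involution $\{u,x,u\}$ is a JB$^*$-algebra $M(u)$, the \emph{$u$-isotope} of $M$. Its unit is $u$, and $\U(M(u))=\U(M)$ (see \cite[Lemma 4.2.41]{CR}).
\end{enumerate}

The two classical theorems we need read as follows.

\begin{theorem}[Mazur--Ulam; see \cite{Nica,Vai}]\label{t:MU}
A surjective isometry between real normed spaces which sends $0$ to $0$ is linear.
\end{theorem}

\begin{theorem}[Isidro--Rodr\'iguez {\cite[Theorem 1.4 and Corollary 1.11]{IsRo}}]\label{t:IR}
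If $F:M_{sa}\to N_{sa}$ is a surjective linear isometry, then there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $\Phi:M\to N$ such that $F(h)=(2p-\one)\circ\Phi(h)$ for all $h\in M_{sa}$.
\end{theorem}

\section{The principal component and open subsets of the unitary set}\label{sec:component}

Let $G(M)$ be the set of finite products of operators $U_{e^{ih}}$ with $h\in M_{sa}$. By (F2), it is a group of linear isometries preserving $\U(M)$. We begin with a direct proof of the part of \cite[Theorem 2.5]{CEHMP} that we need.

\begin{proposition}\label{p:orbit}
The principal component $\U^0(M)$ is the orbit $\{A(\one):A\in G(M)\}$. It contains every unitary at distance less than $2$ from one of its points, and so it is open in $\U(M)$.
\end{proposition}

\begin{proof}
The paths $t\mapsto U_{e^{ith_n}}\cdots U_{e^{ith_1}}(\one)$ show that the orbit is connected. Suppose $u\in\U(M)$, $A\in G(M)$ and $\|u-A(\one)\|<2$. Then $\|A^{-1}(u)-\one\|<2$, so $A^{-1}(u)=e^{ih}$ for some $h\in M_{sa}$, and $u=AU_{e^{ih/2}}(\one)$ lies in the orbit. The orbit is therefore open and closed in $\U(M)$, and hence it is the component of $\one$.
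\end{proof}

The next lemma is what allows us to work locally.

\begin{lemma}\label{l:unique}
Two bounded real linear maps from $M$ to $N$ which agree on a non-empty open subset of $\U(M)$ are equal.
\end{lemma}

\begin{proof}
By (F3) we may assume that the open set contains $\one$. Let $D$ be the difference of the two maps, and let $h\in M_{sa}$. Then $D(e^{ith})=0$ for small real $t$. The first two derivatives at $t=0$ give $D(ih)=0$ and $D(h^2)=0$. Since $h$ is arbitrary and $4h=(h+\one)^2-(h-\one)^2$, also $D(h)=0$. Thus $D=0$.
\end{proof}

\begin{remark}
Let $M^{-1}_{\one}$ be the component of $\one$ in the set $M^{-1}$ of invertible elements. The remaining assertion of \cite[Theorem 2.5]{CEHMP}, that $\U^0(M)=M^{-1}_{\one}\cap\U(M)$, is not needed below, but it too has a short proof. The inclusion $\subseteq$ is clear. Let $\Omega_0$ be the set of $a\in M^{-1}$ such that $\|u-ta\|<1$ for some $t>0$ and some $u\in\U^0(M)$, and define $\Omega_1$ likewise with $u\in\U(M)\setminus\U^0(M)$. Both sets are open. They cover $M^{-1}$, because each invertible element is positive and invertible in $M(u)$ for some unitary $u$ (cf. \cite[Lemma 2.2 and Remark 2.3]{JPST}). By convexity, $\|u-ta\|<1$ remains true when $t>0$ is decreased. A point of $\Omega_0\cap\Omega_1$ would therefore give unitaries $u\in\U^0(M)$ and $v\notin\U^0(M)$ with $\|u-v\|<2$, contrary to Proposition \ref{p:orbit}. Hence $M^{-1}_{\one}$ misses $\Omega_1$, which contains $\U(M)\setminus\U^0(M)$.
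\end{remark}

\section{Surjective isometries between principal components}\label{sec:isometries}

We first show that the unit can be recognized metrically inside a small self-adjoint set of unitaries.

\begin{lemma}\label{l:centre}
Let $S\subseteq\U(M)$ and $S'\subseteq\U(N)$ be sets which contain $\one$, are stable under the involution, and lie within distance $1$ of $\one$. Then every surjective isometry $g:S\to S'$ satisfies $g(\one)=\one$.
\end{lemma}

\begin{proof}
If $|z|=1$ and $|z-1|\le1$, then $|z-\bar z|=|z+1|\,|z-1|\ge\sqrt3\,|z-1|$. By (F1), $\|x^*-x\|\ge\sqrt3\,\|x-\one\|$ for every $x$ in $S$ or $S'$. Put $g_0=g$, and define surjective isometries $g_{n+1}:S\to S$ by $g_{n+1}(x)=g_n^{-1}(g_n(x)^*)$. Then
$$\|g_{n+1}(\one)-\one\|=\|g_n(\one)^*-g_n(\one)\|\ge\sqrt3\,\|g_n(\one)-\one\|.$$
Hence $3^{n/2}\|g(\one)-\one\|\le\|g_n(\one)-\one\|\le1$ for all $n$, and so $g(\one)=\one$.
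\end{proof}

We can now linearize an isometry near the unit.

\begin{proposition}\label{p:local}
Let $V\subseteq\U(M)$ and $W\subseteq\U(N)$ be neighbourhoods of the units, and let $\Delta:V\to W$ be a surjective isometry with $\Delta(\one)=\one$. Then there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $\Phi:M\to N$ such that $\Delta$ agrees near $\one$ with the map
\begin{equation}\label{eq:T}
T(x)=p\circ\Phi(x)+(\one-p)\circ\Phi(x)^*\qquad(x\in M).
\end{equation}
This map is an isometric real linear Jordan $^*$-isomorphism from $M$ onto $N$.
\end{proposition}

\begin{proof}
Choose $0<r\le1$ so that $V$ and $W$ contain all unitaries at distance less than $2\sin(r/2)$ from the respective units. By (F1), the formula
$$\Delta(e^{ih})=e^{if(h)}\qquad(\|h\|<r)$$
defines a bijection $f$ between the open balls of radius $r$ about $0$ in $M_{sa}$ and $N_{sa}$, with $\|f(h)\|=\|h\|$.\smallskip

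\emph{Step 1: square roots are preserved.} We claim that
\begin{equation}\label{eq:half}
f(h/2)=f(h)/2\qquad(\|h\|<r).
\end{equation}
Put $k=f(h)$ and $\delta=2\sin(\|h\|/4)=\|e^{\pm ih/2}-\one\|=\|e^{\pm ik/2}-\one\|$. Since $2\delta\le\|h\|<1$, the sets
$$\begin{aligned}
S&=\{x\in\U(M):\|x-e^{-ih/2}\|\le\delta,\ \|x-e^{ih/2}\|\le\delta\},\\
S'&=\{y\in\U(N):\|y-e^{-ik/2}\|\le\delta,\ \|y-e^{ik/2}\|\le\delta\}
\end{aligned}$$
satisfy the hypotheses of Lemma \ref{l:centre}. By (F1) and (F2),
$$\begin{aligned}
U_{e^{ih/4}}(S)&=\{x\in\U(M):\|x-\one\|\le\delta,\ \|x-e^{ih}\|\le\delta\}\subseteq V,\\
U_{e^{ik/4}}(S')&=\{y\in\U(N):\|y-\one\|\le\delta,\ \|y-e^{ik}\|\le\delta\}\subseteq W.
\end{aligned}$$
As $\Delta(\one)=\one$ and $\Delta(e^{ih})=e^{ik}$, the map $\Delta$ carries the first of these sets onto the second. So $U_{e^{ik/4}}^{-1}\,\Delta\,U_{e^{ih/4}}$ is an isometry from $S$ onto $S'$, and by Lemma \ref{l:centre} it sends $\one$ to $\one$. This says that $\Delta(e^{ih/2})=e^{ik/2}$, which is \eqref{eq:half}.\smallskip

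\emph{Step 2: $f$ extends to a linear isometry.} For $h\in M_{sa}$ put $F(h)=2^nf(2^{-n}h)$, where $n\ge0$ is any integer with $2^{-n}\|h\|<r$. By \eqref{eq:half}, this does not depend on $n$. The map $F:M_{sa}\to N_{sa}$ extends $f$ and satisfies $F(2h)=2F(h)$, so it is surjective. Given $h,h'\in M_{sa}$, for $t=2^{-n}$ with $n$ large we have
$$\|e^{itF(h)}-e^{itF(h')}\|=\|\Delta(e^{ith})-\Delta(e^{ith'})\|=\|e^{ith}-e^{ith'}\|.$$
Dividing by $t$ and letting $n\to\infty$ gives $\|F(h)-F(h')\|=\|h-h'\|$. Since $F(0)=0$, Theorem \ref{t:MU} shows that $F$ is linear.\smallskip

\emph{Step 3: the map $T$.} Take $p$ and $\Phi$ from Theorem \ref{t:IR}, and define $T$ by \eqref{eq:T}. Since $p$ is a central projection, $T$ is a real linear Jordan $^*$-isomorphism, and
$$T(a+ib)=(2p-\one)\circ F(a)+iF(b)\qquad(a,b\in M_{sa}).$$
In particular, $T$ and $T^{-1}$ are bounded. From $\|T(x)\|^3=\|T(U_x(x^*))\|\le\|T\|\,\|x\|^3$ we get $\|T\|^3\le\|T\|$, so $\|T\|\le1$. The same holds for $T^{-1}$, and thus $T$ is an isometry. Finally, for $\|h\|<r$,
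\[T(e^{ih})=e^{T(ih)}=e^{iF(h)}=\Delta(e^{ih}).\qedhere\]
\end{proof}

It remains to glue the local extensions.

\begin{theorem}\label{t:open}
Let $M$ and $N$ be unital JB$^*$-algebras, let $V\subseteq\U(M)$ be non-empty, open and connected, and let $W\subseteq\U(N)$ be open. Then every surjective isometry $\Delta:V\to W$ extends uniquely to a surjective real linear isometry from $M$ onto $N$.
\end{theorem}

\begin{proof}
Let $u\in V$. Proposition \ref{p:local}, applied to the isotopes $M(u)$ and $N(\Delta(u))$, gives a surjective real linear isometry $T_u:M\to N$ which agrees with $\Delta$ on an open neighbourhood $V_u\subseteq V$ of $u$. If $v\in V_u$, then $T_u$ and $T_v$ agree on the non-empty open set $V_u\cap V_v$, so $T_v=T_u$ by Lemma \ref{l:unique}. Thus $u\mapsto T_u$ is locally constant, and hence constant on $V$. Its value extends $\Delta$, and uniqueness follows from Lemma \ref{l:unique}.
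\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{CEHMP}}]\label{t:main}
Let $M$ and $N$ be unital JB$^*$-algebras and let $\Delta:\U^0(M)\to\U^0(N)$ be a surjective isometry. Then, for some $k_1,\dots,k_n\in N_{sa}$, some central projection $p\in N$ and some Jordan $^*$-isomorphism $\Phi:M\to N$, every $u\in\U^0(M)$ satisfies
$$\Delta(u)=p\circ U_{e^{ik_n}}\cdots U_{e^{ik_1}}\Phi(u)+(\one-p)\circ\big(U_{e^{-ik_n}}\cdots U_{e^{-ik_1}}\Phi(u)\big)^*.$$
In particular, $M$ and $N$ are Jordan $^*$-isomorphic, and $\Delta$ extends to a surjective real linear isometry from $M$ onto $N$ which preserves triple products.
\end{theorem}

\begin{proof}
By Proposition \ref{p:orbit}, the principal components are open, $\Delta(\one)=A(\one)$ for some $A=U_{e^{ik_n}}\cdots U_{e^{ik_1}}\in G(N)$, and $A$ maps $\U^0(N)$ onto itself. So $A^{-1}\Delta:\U^0(M)\to\U^0(N)$ is a surjective isometry sending $\one$ to $\one$. By Theorem \ref{t:open} it extends to a real linear isometry. This extension agrees near $\one$ with a map $T$ of the form \eqref{eq:T}, by Proposition \ref{p:local}, and therefore equals $T$, by Lemma \ref{l:unique}.\smallskip

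Thus $\Delta$ is the restriction of $AT$, and both $A$ and $T$ are surjective real linear isometries preserving triple products. The displayed formula follows because $A$ commutes with multiplication by the central element $p$, and $U_a(y^*)=(U_{a^*}(y))^*$ for all $a,y\in N$.
\end{proof}

The local argument also sharpens \cite[Corollary 3.8]{CEHMP}.

\begin{corollary}
For unital JB$^*$-algebras $M$ and $N$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $M$ and $N$ are Jordan $^*$-isomorphic;
\item $\U^0(M)$ and $\U^0(N)$ are isometric;
\item some non-empty open subset of $\U^0(M)$ is isometric to an open subset of $\U^0(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Jordan $^*$-isomorphisms are isometric \cite{Wri}, and they preserve the unit and the unitaries. So $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is trivial. Assume $(c)$. By Proposition \ref{p:orbit}, after composing with elements of $G(M)$ and $G(N)$ we may suppose that the isometry is defined at $\one$ and sends it to $\one$. Proposition \ref{p:local} then gives $(a)$.
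\end{proof}

\subsection{Other components and extensibility}\ \smallskip

The component of a unitary $w$ is the principal component of $\U(M(w))$. Hence all components are open, and Theorem \ref{t:main} applied to isotopes describes the surjective isometries between any two of them, as in \cite[Theorem 3.9]{CEHMP}.\smallskip

A surjective isometry $\Delta:\U(M)\to\U(N)$ maps components onto components. By Theorem \ref{t:open}, on each component $C$ it agrees with a unique surjective real linear isometry $T_C:M\to N$. So $\Delta$ extends to a surjective real linear isometry exactly when all the maps $T_C$ coincide, which is \cite[Corollary 3.11]{CEHMP}. This condition can fail even for commutative C$^*$-algebras \cite[Corollary 8]{HatMol2014}, and therefore connectedness cannot be omitted from Theorem \ref{t:open}.

\end{document}
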